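# Fiber Sums and Commuting Symplectomorphisms

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

A symplectic 4-manifold $(M,\omega)$ that is a fiber sum along a torus contains a 'neck'
$$
N=T^2\times S^1\times[-2\delta,2\delta],\qquad \omega|_N=a\,dx\wedge dy+ds\wedge d\varphi, \tag{0.1}
$$
where $z=(x,y)\in T^2=\mathbb R^2/\mathbb Z^2$ and $a>0$. For each $m\in\mathbb Z^2$ one can twist $M$ by sliding the torus once around the loop $m$ while crossing the neck. These twists are commuting diffeomorphisms, and in many cases each is isotopic to a symplectomorphism. In this paper we show that the symplectomorphisms cannot in general be chosen to commute. The obstruction is a count of holomorphic tori in a bundle over $T^2$.

This bears on the realization problem for the symplectic mapping class group. A subgroup $\Gamma\subset\pi_0\mathrm{Symp}(M)$ is *realized* if the projection $\mathrm{Symp}(M)\to\pi_0\mathrm{Symp}(M)$ has a homomorphic section over $\Gamma$. Free groups are always realized, so the first torsion-free case is $\Gamma=\mathbb Z^2$. When $M$ is a surface, it follows from [BLM] that every abelian subgroup is realized after passing to finite index. Our main result is that this fails in dimension four.

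**Theorem 0.1.** *There is a closed simply connected symplectic 4-manifold $M$ and a subgroup $\mathbb Z^2\subset\pi_0\mathrm{Symp}(M)$, acting trivially on homology, such that*

*(a) no subgroup of finite index in $\mathbb Z^2$ is realized by symplectomorphisms, but*

*(b) the induced homomorphism $\mathbb Z^2\to\pi_0\mathrm{Diff}(M)$ lifts to $\mathrm{Diff}(M)$.*

The theorem follows from an estimate that holds for a general class of fiber sums. Suppose that the neck separates $M$, and let $M_-$ and $M_+$ be the closures of the two components of $M\setminus\{|s|\le\delta\}$, labeled by the sign of $s$. We call the neck *admissible* if $dx$ and $dy$ extend to closed 1-forms on $M_-\cup N$. In section 2 we show that the twists along an admissible neck define a homomorphism
$$
\mathbb Z^2\to\pi_0\mathrm{Symp}(M),\qquad m\mapsto[F_m].
$$
If $M$ is simply connected, the commutator of any representatives of $[F_m]$ and $[F_n]$ is therefore Hamiltonian. Its Hofer norm $\|\cdot\|$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over the Hamiltonians $H$ that generate it.

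**Theorem 0.2.** *Let $M$ be a closed, simply connected, minimal symplectic 4-manifold with $b^+>1$. Suppose that $M$ has an admissible neck (0.1) with $\chi(M_-)\neq0$ and $\chi(M_+)\neq0$. Then any symplectomorphisms $F\in[F_m]$ and $G\in[F_n]$ satisfy*
$$
\|FGF^{-1}G^{-1}\|\ \ge\ a\,|\det(m,n)|. \tag{0.2}
$$

The proof takes up sections 1–4. Two commuting mapping classes are the monodromies of an $M$-bundle over $T^2$. This bundle is not unique, but in section 1 we combine the section counts for the two orientations of the base into a series $\Theta$ in which the ambiguity cancels. Sections 2 and 3 construct a particular bundle and show that its two sides contribute $\chi(M_-)$ and $\chi(M_+)$ sections, whose areas differ by $a\det(m,n)$. In section 4 this difference is bounded by the curvature of any Hamiltonian connection, which gives (0.2). Section 5 provides manifolds that satisfy the hypotheses.

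The smooth realization problem is surveyed in [MT]; see also [BCS]. Characteristic classes of flat symplectic bundles were studied by Reznikov [R] and by Kotschick and Morita [KM]. The closest earlier result that we know is due to Kawasaki, Kimura, Matsushita and Mimura [KKMM]. They proved that commuting symplectomorphisms of a surface of genus at least two, isotopic to the identity, have fluxes with zero cup product. That obstructs lifting from $\mathrm{Symp}_0/\mathrm{Ham}$, a group which is trivial for our manifolds. Other twists supported near symplectic tori were studied by Shevchishin and Smirnov [SS].

Our methods have three sources. Counting genus one curves in the section classes of a bundle over $T^2$ goes back to Ionel and Parker [IP1], who treated mapping tori. Bounding Hofer norms by means of holomorphic sections is due to Polterovich [P], and was applied to commutators by Entov [E]. The effect of regluing by a Hamiltonian loop is controlled by Seidel's representation ([S], [LMP]).

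## 1. Counting Sections of Symplectic Bundles

This section collects the facts about holomorphic sections that we need and defines the series $\Theta$.

Let $(M,\omega)$ be a closed simply connected symplectic 4-manifold, and let $\Sigma$ be an oriented sphere or torus. By a *bundle* we mean a fiber bundle $\pi:E\to\Sigma$ with fiber $M$ and structure group $\mathrm{Symp}(M)$ whose monodromy acts trivially on $H_2(M)$. Since $H_1(M)=0$, there is an exact sequence of free abelian groups
$$
0\to H_2(M)\to H_2(E)\to H_2(\Sigma)\to0 .
$$
There is also a closed 2-form $\Omega$ on $E$ that restricts to the symplectic form on each fiber.

A *section class* is a class $\sigma\in H_2(E)$ that projects to $[\Sigma]$. We write $c(\sigma)$ for the first Chern number of the vertical tangent bundle on $\sigma$. Let $\bar E$ denote the same bundle with the orientation of $\Sigma$ reversed. Its section classes are the negatives of those of $E$.

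A *fibered* almost complex structure $J$ on $E$ is one determined by a complex structure on $\Sigma$, compatible almost complex structures on the fibers, and a horizontal distribution. Any such $J$ is tamed by the symplectic form $\Omega+t\,\pi^*(\text{area})$ for large $t$. A *broken section* is a stable $J$-holomorphic map consisting of a section together with finitely many spheres, possibly none, in the fibers.

For generic fibered $J$, evaluating the holomorphic sections of class $\sigma$ at a point of $\Sigma$ defines a homology class
$$
\Phi_E(\sigma)\in H_{2c(\sigma)+4-4g}(M;\mathbb Q),\qquad g=\text{genus}(\Sigma),
$$
which is independent of $J$ ([MS], Chapter 8). These are Gromov–Witten invariants of the 6-manifold $E$. When $g=1$ and $c(\sigma)=0$ the class $\Phi_E(\sigma)$ is a number, which we denote by $N_E(\sigma)$. Gromov compactness and the implicit function theorem give two properties.

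(i) If $\Phi_E(\sigma)\neq0$, then $\sigma$ is represented by a broken section for *every* fibered $J$. Only finitely many such $\sigma$ have $\Omega(\sigma)$ below a given bound.

(ii) Suppose that $g=1$, that $c(\sigma)=0$, and that for some fibered $J$ every broken section of class $\sigma$ is a regular section. Then $N_E(\sigma)$ is the signed count of these sections.

Let $\Lambda$ be the Novikov ring of formal sums $\sum n_Ae^A$, with $A\in H_2(M)$ and $n_A\in\mathbb Q$, that have finitely many non-zero terms with $\omega(A)$ below any bound. For $\lambda\in\Lambda$, let $\nu(\lambda)$ be the least value of $\omega(A)$ among its non-zero terms, with $\nu(0)=\infty$.

Given bundles $E\to T^2$ and $P\to S^2$, their sum along a fiber is a bundle $E\#P\to T^2$. Section classes $\sigma$ and $\tau$ glue to a section class $\sigma\#\tau$ with $c(\sigma\#\tau)=c(\sigma)+c(\tau)$. Adding $A\in H_2(M)$ to either $\sigma$ or $\tau$ adds $A$ to $\sigma\#\tau$. We will use two known theorems. The first is the symplectic sum formula for curves that meet the fiber once.

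**Theorem 1.1** ([IP2], [LR]; cf. [MS] §11.4). *For each section class $\kappa$ of $E\#P$ with $c(\kappa)=0$,*
$$
N_{E\#P}(\kappa)=\sum_{\sigma\#\tau=\kappa}\Phi_E(\sigma)\cdot\Phi_P(\tau),
$$
*where the dot is the intersection number in $M$.*

The second says that the Seidel elements of a loop and of its inverse are inverse to each other.

**Theorem 1.2** ([S], [LMP], [MS] §11.4). *For each bundle $P\to S^2$,*
$$
\sum_{\tau,\tau'}\Phi_P(\tau)*\Phi_{\bar P}(\tau')\,e^{\tau+\tau'}=[M]
$$
*in $H_*(M)\otimes\Lambda$, where $*$ is the quantum product.*

Here $\tau$ and $\tau'$ have opposite degrees over the base, so $\tau+\tau'\in H_2(M)$. The same observation allows the following definition.

**Definition 1.3.** For a bundle $E\to T^2$, set
$$
\Theta(E)=\sum_{\sigma,\sigma'}N_E(\sigma)\,N_{\bar E}(\sigma')\,e^{\sigma+\sigma'}\ \in\Lambda,
$$
where $\sigma$ and $\sigma'$ run over the section classes of $E$ and $\bar E$ with $c=0$.

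Thus $\Theta(E)$ is a product of two series. Their parts of least area lie in the group ring of $H_2(E)$, which has no zero divisors. Hence
$$
\nu(\Theta(E))=\min\{\Omega(\sigma)\mid N_E(\sigma)\neq0\}+\min\{\Omega(\sigma')\mid N_{\bar E}(\sigma')\neq0\}. \tag{1.1}
$$

**Proposition 1.4.** *Assume that the quantum product of $M$ is the intersection product. Let $E\to T^2$ be a bundle such that $\Phi_E$ and $\Phi_{\bar E}$ vanish on all section classes with $c>0$. Then $\Theta(E')=\Theta(E)$ for every bundle $E'\to T^2$ with the same monodromy $\mathbb Z^2\to\pi_0\mathrm{Symp}(M)$.*

**Proof.** The two bundles are isomorphic over the complement of a disk, so $E'=E\#P$ for some bundle $P\to S^2$. Correspondingly, $\bar E'=\bar E\#\bar P$.

Let $n_P(\tau)$ be the coefficient of $[M]$ in $\Phi_P(\tau)$. The class $\Phi_E(\sigma)$ vanishes for $c(\sigma)>0$ by hypothesis and for $c(\sigma)<0$ by dimension. Theorem 1.1 therefore reduces to
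$$
N_{E'}(\kappa)=\sum_{\sigma\#\tau=\kappa}N_E(\sigma)\,n_P(\tau),
$$
and the same formula holds for the barred bundles. Because $(-\sigma)\#(-\tau)=-(\sigma\#\tau)$, we have
$$
\sigma\#\tau+\sigma'\#\tau'=(\sigma+\sigma')+(\tau+\tau')\quad\text{in } H_2(M).
$$
Consequently
$$
\Theta(E')=\Theta(E)\cdot\sum_{\tau,\tau'}n_P(\tau)\,n_{\bar P}(\tau')\,e^{\tau+\tau'}.
$$
For the intersection product, taking the coefficient of $[M]$ is a ring homomorphism. By Theorem 1.2 the last sum is $1$. $\square$

## 2. Twisting along a Neck

Fix an admissible neck in $M$, and let $\xi,\eta$ be closed 1-forms on $M_-\cup N$ that equal $dx,dy$ on $N$. Choose a smooth function $\rho$ on $M$ that is $0$ on $M_-$, is $1$ on $M_+$, and depends only on $s$ in the neck. For $v\in\mathbb R^2$ define $f_v:N\to N$ by
$$
f_v(z,\varphi,s)=(z+\rho(s)v,\ \varphi,\ s).
$$
When $v=m\in\mathbb Z^2$ this extends by the identity to a diffeomorphism $f_m$ of $M$, and $m\mapsto f_m$ is an action of $\mathbb Z^2$.

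For every real $v$ the form $f_v^*\omega$ agrees with $\omega$ near $\partial N$, so it extends to a symplectic form $\omega_v$ on $M$. Explicitly,
$$
\omega_v=\omega+a\,d\rho\wedge(v_1dy-v_2dx)=\omega+a\,d\big[(\rho-1)(v_1\eta-v_2\xi)\big]. \tag{2.1}
$$
The 1-form in brackets extends by zero over $M_+$, so all the $\omega_v$ are cohomologous. Moser's argument, applied along the segments from $0$ to $v$, gives a smooth family of diffeomorphisms $\psi_v$ with $\psi_0=\mathrm{id}$ and $\psi_v^*\omega_v=\omega$. Set
$$
F_m=f_m\circ\psi_m .
$$

**Lemma 2.1.** *Each $F_m$ is a symplectomorphism that is smoothly isotopic to $f_m$ and acts trivially on homology. The map $m\mapsto[F_m]$ is a homomorphism $\mathbb Z^2\to\pi_0\mathrm{Symp}(M)$.*

**Proof.** Since $f_m^*\omega_v=\omega_{v+m}$, the maps
$$
F_m^v=\psi_v^{-1}f_m\psi_{v+m}
$$
preserve $\omega$. They depend continuously on $v$, and $F^0_m=F_m$. The identity $F_m^0F_n^m=F_{m+n}^0$ then gives $[F_m][F_n]=[F_{m+n}]$. The path $f_m\psi_{tm}$ joins $f_m$ to $F_m$.

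It remains to check the action on $H^2(M;\mathbb R)$; this suffices because $M$ is simply connected. Any class has a representative $\alpha$ whose restriction to $N$ is pulled back from a constant form on $T^2\times S^1$. Then $f_m^*\alpha-\alpha=d\rho\wedge\iota_m\alpha$. The form $\iota_m\alpha$ has no $d\varphi$ component. Indeed, the integrals of $\alpha\wedge dx$ and $\alpha\wedge dy$ over $\partial M_-$ vanish by Stokes' theorem, so the constant form is a multiple of $dx\wedge dy$. Thus $d\rho\wedge\iota_m\alpha$ is exact, as in (2.1). $\square$

Next let $B$ be the integer matrix with columns $m$ and $n$. Define
$$
E_B=(M\times\mathbb R^2)/\sim\,,\qquad (u,w+k)\sim(f_{Bk}(u),w)\quad\text{for }k\in\mathbb Z^2,
$$
and give the fiber over $w$ the form $\omega_{Bw}$. The identifications respect these forms. The maps $\psi_{Bw}$ identify the fibers with $(M,\omega)$ and turn the gluing maps into $F_{Bk}^{Bw}$. Hence $E_B\to T^2$ is a bundle in the sense of section 1, with monodromies $[F_m]$ and $[F_n]$.

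A second description will be more useful. On the neck, the function $z_-=z+\rho(s)Bw$ descends to $E_B$, and in the coordinates $(z_-,\varphi,s)$ each fiber carries the standard form (0.1). Therefore $E_B$ is the union of two product bundles
$$
U_-=(M_-\cup N)\times T^2,\qquad U_+=M_+\times T^2,
$$
glued over $\{s\ge\delta\}$ by the fiberwise translation $z_-=z+Bw$. Let $\sigma_\pm$ be the class of a constant section of $U_\pm$. Clearly $c(\sigma_\pm)=0$.

Write $(\beta_1,\beta_2)$ for the components of $B\,dw$, and define
$$
\Omega=\begin{cases}\omega-a\,(\xi\wedge\beta_2+\beta_1\wedge\eta)+a\,\beta_1\wedge\beta_2&\text{on }U_-,\\ \omega&\text{on }U_+.\end{cases} \tag{2.2}
$$
On the neck the first expression is $a\,(dx_--\beta_1)\wedge(dy_--\beta_2)+ds\wedge d\varphi$, so the two agree on the overlap. Thus $\Omega$ is a closed extension of the fiber form, and
$$
\Omega(\sigma_-)=a\det B,\qquad\Omega(\sigma_+)=0. \tag{2.3}
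$$

Finally, put $\zeta=s+i\varphi$. For each value of $\zeta$ we have a torus $T_\zeta=T^2\times\{\zeta\}\subset N$ and a 4-torus $D_\zeta=T_\zeta\times T^2\subset U_-$. The $D_\zeta$ are disjoint and homologous, and $D_\zeta\cdot\sigma_\pm=0$.

## 3. The Sections of $E_B$

From now on $M$ satisfies the hypotheses of Theorem 0.2. The aim of this section is the following computation.

**Theorem 3.1.** *The quantum product of $M$ is the intersection product. Moreover,*

*(a) $\Phi_{E_B}$ and $\Phi_{\bar E_B}$ vanish on all section classes with $c>0$, and*

*(b) if $\det B\neq0$, then $N_{E_B}(\sigma_\pm)=N_{\bar E_B}(-\sigma_\pm)=\chi(M_\pm)$.*

Reflecting the base identifies $\bar E_B$ with $E_{B'}$, where $B'$ is $B$ with one column negated. It is therefore enough to treat $E_B$.

We start with the fiber. Choose an $\omega$-compatible $J_M$ on $M$ that is the product structure on $N$, with holomorphic coordinates $x+iy$ and $\zeta$. Take it to be generic on $M\setminus N$, so that every simple holomorphic sphere or torus not contained in $N$ is regular.

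Since $b^+>1$, Taubes' theorems ([T1], [T2]) show that for any compatible almost complex structure the canonical class $K=-c_1(M)$ is Poincaré dual to a holomorphic curve. So we may write
$$
K=\sum k_i[C_i],\qquad k_i>0,
$$
where the $C_i$ are irreducible $J_M$-holomorphic curves and the sum may be empty.

**Lemma 3.2.**

*(a) Each $C_i$ is either one of the tori $T_\zeta$ or is disjoint from $N$.*

*(b) Every irreducible $J_M$-holomorphic curve $C$ has $K\cdot C\ge0$.*

*(c) Every $J_M$-holomorphic sphere is constant.*

*(d) There is a linear complex structure $j$ on $T^2$, inducing the given orientation, for which every holomorphic map $(T^2,j)\to(M,J_M)$ is constant.*

**Proof.** By adjunction $K\cdot T_\zeta=0$. Each $C_i\cdot T_\zeta$ is non-negative, so all of them vanish, and (a) follows from positivity of intersections.

If $K\cdot C<0$, then $C$ is one of the $C_i$ and $C\cdot C<0$. The adjunction inequality then makes $C$ an embedded sphere of square $-1$, contrary to minimality. This proves (b).

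A simple holomorphic sphere cannot lie in the aspherical set $N$. It is therefore regular, which forces $c_1\ge1$. This contradicts (b), and (c) follows.

A simple holomorphic torus inside $N$ has $\zeta$ constant, so it is a square torus $T_\zeta$. Any other simple torus is regular, so it has $c_1\ge0$, and hence $c_1=0$ by (b). Such tori form a zero-dimensional moduli space, which is countable. By (c), every non-constant holomorphic map from a torus covers a simple torus. So (d) holds for all $j$ outside countably many isogeny classes. $\square$

Part (c) shows that the quantum product is undeformed, which is the first assertion of Theorem 3.1.

Fix $j$ as in (d), and choose linear coordinates $(p,q)$ on the base with $j\partial_p=\partial_q$. For a linear map $L:\mathbb R^2\to\mathbb R^2=\mathbb C$ write
$$
\hat L=L\partial_p+iL\partial_q\in\mathbb C .
$$
Choose a vector field $V$ on $M$ that equals $\partial_x$ on $N$ and has non-degenerate zeros. For $\varepsilon\ge0$, choose a smooth path of linear maps $L(s)$ with
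$$
L(s)=\varepsilon\,\partial_x\otimes dp\quad(s\le-\delta),\qquad L(s)=B+\varepsilon\,\partial_x\otimes dp\quad(s\ge\delta).
$$

These data define a fibered structure $J_\varepsilon$ on $E_B$. Its vertical part is $J_M$ in both charts $U_\pm$. Its horizontal distribution is the graph of $\varepsilon V\otimes dp$ over $M_\pm\times T^2$, and is the graph of $L(s)$ over the neck in the chart $U_-$. These prescriptions agree on the overlaps. Over $M_\pm$, a section $u$ is holomorphic when
$$
\partial_pu+J_M(u)\,\partial_qu=\varepsilon V(u). \tag{3.1}
$$
Over the neck the equations are
$$
\partial_p\zeta+i\partial_q\zeta=0,\qquad\partial_pz_-+i\partial_qz_-=\hat L(s). \tag{3.2}
$$
Each $D_\zeta$ is a $J_\varepsilon$-complex submanifold of real codimension two.

**Proof of Theorem 3.1(a).** Take $\varepsilon=0$. Set $\mathcal C_i=D_\zeta$ if $C_i=T_\zeta$. Otherwise $C_i$ lies on one side of the neck, and we set $\mathcal C_i=C_i\times T^2$. The 4-cycle $\mathcal C=\sum k_i\mathcal C_i$ pairs with $H_2(M)$ as $K$ does, and it misses a general constant section. Hence $\mathcal C\cdot\sigma=-c(\sigma)$ for all $\sigma\in H_2(E_B)$. By property (i), it suffices to show that $\mathcal C\cdot S\ge0$ for each non-constant component $S$ of a broken section.

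Near $C_i\times T^2$ the structure $J_0$ is a product, so there $S$ projects to a holomorphic map into $M$. Positivity of intersections and unique continuation therefore apply to every $\mathcal C_i$. Thus $\mathcal C\cdot S\ge0$ unless $S$ is contained in some $\mathcal C_i$.

If $S\subset D_\zeta$, then $S$ has intersection number zero with every $\mathcal C_i$. If $S\subset C_i\times T^2$, then $S$ projects to a holomorphic map $u$ into $M$, and $\mathcal C\cdot S=K\cdot[u]\ge0$ by Lemma 3.2(b). $\square$

For part (b) we need to choose the path $L(s)$ with more care. The set
$$
\mathcal Z=\{\hat C\mid C\text{ an integer matrix}\}
$$
is a countable subgroup of $\mathbb C$. Take $\varepsilon>0$ with $\varepsilon\notin\mathcal Z$. The endpoints $\varepsilon$ and $\hat B+\varepsilon$ of the path $\hat L(s)$ then lie outside $\mathcal Z$. Two distinct points of the plane are joined by uncountably many circular arcs with disjoint interiors, and $L\mapsto\hat L$ is a linear surjection. We may therefore arrange that
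$$
\hat L(s)\notin\mathcal Z\quad\text{for all }s. \tag{3.3}
$$

**Lemma 3.3.** *With these choices and $\varepsilon$ sufficiently small, every broken section of class $\sigma_-$ or $\sigma_+$ is a constant section at a zero of $V$.*

**Proof.** Every component meets $D_\zeta$ non-negatively, and the total intersection number is zero. Hence each component either lies in one $D_\zeta$ or misses the neck altogether. A non-constant sphere can do neither, because $D_\zeta$ is aspherical and Lemma 3.2(c) holds. So the broken section is an honest section.

Suppose it lies in some $D_\zeta$. Then $z_-:T^2\to T^2$ is homotopic to the linear map given by an integer matrix $C$. Averaging the second equation of (3.2) over the base gives $\hat C=\hat L(s)$, contradicting (3.3). The section is therefore the graph of a solution $u:T^2\to M\setminus N$ of (3.1).

These solutions have uniformly bounded energy. Indeed, (3.1) gives
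$$
\tfrac12\|du\|_{L^2}^2=\int u^*\omega+O(\varepsilon^2).
$$
By (2.2), the integral $\int u^*\omega$ differs from the fixed number $\Omega(\sigma_\pm)$ by at most a constant times $1+\|du\|_{L^2}$.

Now consider a sequence of such solutions with $\varepsilon\to0$. There is no bubbling, by Lemma 3.2(c). A subsequence therefore converges smoothly to a holomorphic map $(T^2,j)\to M$, which is constant by Lemma 3.2(d). Thus the oscillation $\mathrm{osc}(u)$ tends to zero uniformly as $\varepsilon\to0$.

We may then regard $u$ as a map into a coordinate ball. Let $\bar u$ be its mean value, and put $I=J_M(\bar u)$. Equation (3.1) becomes
$$
\partial_pu+I\partial_qu=(I-J_M(u))\,\partial_qu+\varepsilon\big(V(u)-V(\bar u)\big)+\varepsilon V(\bar u).
$$
The left side has mean zero, so the constant last term can be dropped when estimating its $L^2$ norm. Fourier series and the Poincaré inequality now give
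$$
\|du\|_{L^2}\le C_1\|\partial_pu+I\partial_qu\|_{L^2}\le C_2\,(\mathrm{osc}(u)+\varepsilon)\,\|du\|_{L^2},
$$
with constants independent of $u$ and $\varepsilon$. For small $\varepsilon$ this forces $du=0$, and then $V(u)=0$ by (3.1). $\square$

**Proof of Theorem 3.1(b).** At a zero $b$ of $V$, the linearization of (3.1) is
$$
\partial_p+J_M(b)\,\partial_q-\varepsilon\,dV_b,
$$
acting on maps $T^2\to T_bM$. This operator preserves the splitting into constant maps and maps of mean zero. On the second summand it is a small perturbation of a complex linear isomorphism. On the first it is $-\varepsilon\,dV_b$. So for small $\varepsilon$ the constant section at $b$ is regular, and its sign is $\mathrm{sgn}\det dV_b$, the index of $V$ at $b$.

By (2.3) the classes $\sigma_-$ and $\sigma_+$ are distinct. Property (ii) and Lemma 3.3 then show that $N_{E_B}(\sigma_\pm)$ is the sum of the indices of the zeros of $V$ in $M_\pm$. Along $\partial M_\pm$ the field $V$ is non-zero and tangent to the boundary, so it is homotopic through non-zero fields to the outward normal. By the Poincaré–Hopf theorem the sum is $\chi(M_\pm)$. $\square$

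Combining Theorem 3.1(b) with (1.1) and (2.3), we find that for $\det B\neq0$
$$
\nu(\Theta(E_B))\ \le\ \min(0,a\det B)+\min(0,-a\det B)\ =\ -a\,|\det B|. \tag{3.4}
$$

## 4. Commutators and the Hofer Norm

Inequality (3.4) bounds $\nu(\Theta)$ from above. A pair of nearly commuting symplectomorphisms bounds it from below. This is the usual curvature estimate for holomorphic sections (cf. [P], [E]).

**Lemma 4.1.** *Let $F$ and $G$ be symplectomorphisms of $M$ that act trivially on homology, and suppose that their commutator is Hamiltonian with Hofer norm less than $h$. Then there is a bundle $E'\to T^2$ with monodromies $[F]$ and $[G]$ and $\nu(\Theta(E'))>-h$.*

**Proof.** Over the complement of a disk $D\subset T^2$, form the flat bundle with holonomies $F$ and $G$. The form $\omega$ descends to a closed form $\Omega$ on its total space, whose kernel is the flat horizontal distribution.

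The holonomy around $\partial D$ is conjugate in $\mathrm{Symp}(M)$ to the commutator or its inverse, so it has the same Hofer norm. Trivialize the bundle near $\partial D$ by a Hamiltonian isotopy. The form $\Omega$ then becomes $\omega+d(H_t\,dt)$, where $t\in\mathbb R/\mathbb Z$ is the angular coordinate and $H$ is a periodic Hamiltonian with
$$
\int_0^1(\max H_t-\min H_t)\,dt<h .
$$
Obtain $E'$ by gluing in $M\times D$ with the form
$$
\Omega=\omega+d(\gamma(r)H_t\,dt).
$$
Here $\gamma$ is a non-decreasing function of the radius, equal to $0$ near the center and to $1$ near $\partial D$.

Choose a fibered $J$ whose horizontal distribution is the $\Omega$-orthogonal complement of the fibers. On horizontal planes $\Omega$ equals $\gamma'(r)H_t\,dr\wedge dt$ over $D$ and vanishes elsewhere. The vertical part of a holomorphic section contributes non-negatively to its $\Omega$-area, and so do spheres in the fibers.

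Hence every broken section has $\Omega$-area at least $\int_0^1\min H_t\,dt$ when the base is oriented by $dr\wedge dt$. For the opposite orientation the lower bound is $-\int_0^1\max H_t\,dt$. The lemma follows from property (i) and (1.1). $\square$

**Proof of Theorem 0.2.** We may assume that the matrix $B=(m,n)$ has non-zero determinant. Let $h$ be any number greater than $\|FGF^{-1}G^{-1}\|$, and let $E'$ be the bundle given by Lemma 4.1. It has the same monodromy as $E_B$. By Theorem 3.1 the hypotheses of Proposition 1.4 hold for $E_B$, so $\Theta(E')=\Theta(E_B)$. Then (3.4) gives
$$
-h<\nu(\Theta(E'))=\nu(\Theta(E_B))\le-a\,|\det B|.
$$
Letting $h$ decrease to the norm of the commutator yields (0.2). $\square$

**Corollary 4.2.** *Under the hypotheses of Theorem 0.2, the homomorphism $m\mapsto[F_m]$ is injective, and no subgroup of rank two in its image is realized.*

**Proof.** Suppose that $[F_m]=1$ for some $m\neq0$. Choose $n$ with $\det(m,n)\neq0$. Then $F=\mathrm{id}$ and $G=F_n$ violate (0.2). Similarly, a realization of a rank two subgroup would give commuting representatives of $[F_m]$ and $[F_n]$ with $\det(m,n)\neq0$. $\square$

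**Remark 4.3.** The hypothesis on the Euler characteristics cannot be dropped. Any symplectic torus of square zero has an admissible neck with $M_-=T^2\times D^2$. In that case translation by $(1-\rho)v$ is defined on all of $M$ and can serve as $\psi_v$, so that $F_m=\mathrm{id}$.

## 5. Simply Connected Examples

It remains to find a manifold to which Theorem 0.2 applies. The torus in the neck must carry first homology on one side, while both sides have non-zero Euler characteristic. We arrange this with Gompf's symplectic sum [G], using 4-tori and K3 surfaces.

Let $Q=S^1\times T^3$ have coordinates $(\theta,x_1,x_2,x_3)$ and the symplectic form
$$
d\theta\wedge(dx_1+dx_2+dx_3)+dx_2\wedge dx_3 .
$$
Choose disjoint straight circles $\gamma_1,\gamma_2,\gamma_3\subset T^3$ parallel to the three axes. The tori $R_i=S^1\times\gamma_i$ are disjoint and symplectic, with area $1$ and trivial normal bundle. Write $\theta,e_1,e_2,e_3$ for the standard generators of $\pi_1Q$.

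Let $Y$ be an elliptic K3 surface with a section, scaled so that its fibers have area $1$. The complement of a regular fiber in $Y$ is simply connected. Summing with $Y$ along a torus $R$ therefore divides the fundamental group by the normal closure of $\pi_1R$.

**Lemma 5.1.** *There is a closed minimal symplectic 4-manifold $Z$ with $\chi(Z)=96$ and signature $-64$, containing a symplectic torus $T$ of square zero such that $\pi_1T\to\pi_1Z$ is an isomorphism.*

**Proof.** Let $W$ be the sum of $Q$ with two copies of $Y$, along $R_2$ and $R_3$. We have
$$
\pi_1(Q\setminus R_1)=\mathbb Z\theta\times\mathbb Ze_1\times\langle e_2,e_3\rangle,
$$
where the last factor is free. The two sums kill $\theta$, $e_2$ and $e_3$. Hence $\pi_1(W\setminus R_1)=\mathbb Ze_1$, and both $\theta$ and the meridian of $R_1$ are trivial in this group.

Now take a new copy of $Q$, and for $i=2,3$ sum it along $R_i$ with a copy of $(W,R_1)$. Identify the tori by the quarter turn that takes the loops $(\theta,e_i)$ of $Q$ to the loops $(e_1,-\theta)$ of $W$. Call the result $Z$.

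The fundamental group of the boundary 3-torus surjects onto $\pi_1(W\setminus R_1)$, with kernel generated by $e_i$ and the meridian. By Van Kampen's theorem,
$$
\pi_1Z=\pi_1Q/\langle e_2,e_3\rangle=\mathbb Z\theta\times\mathbb Ze_1 .
$$
This is the fundamental group of the remaining torus $T=R_1$.

Euler characteristic and signature add under sums along tori, and $Z$ is built from three copies of $Q$ and four of $Y$. This gives the stated values. Finally, Usher proved that a symplectic sum of minimal 4-manifolds along surfaces of positive genus is minimal when neither summand is an $S^2$-bundle [U]. Applying this to each sum in turn shows that $Z$ is minimal. $\square$

**Proof of Theorem 0.1.** Let $M$ be the sum of $Z$ and $Y$ along $T$ and a fiber. By Lemma 5.1 it is simply connected, and by [U] it is minimal. It has $\chi=120$ and signature $-80$, so $b^+=19$.

The torus $T$ has a neighborhood $T^2\times D^2$ in $Z$ with a product symplectic form. Perform the sum inside a smaller neighborhood, and take $N$ to be the product of $T^2$ with an annulus in $D^2$ lying outside it. Let $M_-$ be the side that comes from $Z$.

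Since $H^1(Z;\mathbb R)\to H^1(T;\mathbb R)$ is onto, the forms $dx$ and $dy$ extend from $T^2\times D^2$ to closed 1-forms on $Z$. The neck is therefore admissible, with $\chi(M_-)=96$ and $\chi(M_+)=24$.

By Lemma 2.1 and Corollary 4.2, the classes $[F_m]$ form a subgroup $\mathbb Z^2$ that acts trivially on homology and satisfies (a). The action $m\mapsto f_m$ is the lift required in (b). $\square$

Replacing the last copy of $Y$ by the elliptic surface $E(k)$, $k\ge2$, gives infinitely many such manifolds.
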